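\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\into}{\int_\Omega}
\newcommand{\vare}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Singular equations with a measure source]{A short existence proof for singular elliptic equations with a measure source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence theorem of Oliva and Petitta for problems modelled on
$$
\begin{cases}
-\Delta u=\dfrac{f(x)}{u^\gamma}+\mu&\text{in }\Omega,\\
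u=0&\text{on }\partial\Omega,
\end{cases}
$$
with $\gamma>0$, $0\le f\in L^1(\Omega)$ and $\mu$ a finite nonnegative measure. Two test functions give all the a priori estimates, for every $\gamma$ and for linear and Leray--Lions operators alike. The solution is constructed without any comparison argument or lower barrier, and its positivity is deduced afterwards.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the nonnegative solutions of
\begin{equation}\label{pb}
\begin{cases}
-\diver a(x,\nabla u)=\dfrac{f(x)}{u^\gamma}+\mu&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
in a bounded open set $\Omega\subset\rn$, $N\ge2$. The exponent $\gamma$ is positive, $f$ is nonnegative and integrable, and $\mu$ is a finite nonnegative Radon measure. The principal part is either linear, with bounded measurable coefficients, or of Leray--Lions type.

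For $\mu=0$, smooth data were studied in \cite{crt,lm} and integrable data in \cite{bo,dc}. Existence for an arbitrary $\mu$ is due to Oliva and Petitta \cite[Theorems 2.6, 2.9 and 3.2]{op}. They build approximate solutions by Schauder's theorem, bound them from below by comparison with the problem without $\mu$, and estimate them in Marcinkiewicz spaces, separately for $\gamma\le1$ and $\gamma>1$. For nonlinear operators they also use the theory of renormalized solutions \cite{dmop} and the convergence argument of \cite{bm}. More general singular terms are considered in \cite{pgc}. Equations in which the measure multiplies the singular term are treated, by capacitary methods, in \cite{op2,ddo}. See \cite{op3} for a survey.

\medskip

Our purpose is to prove the existence theorem directly, in all cases at once. The point is that the approximate solutions $u_n$ need not be kept away from zero. They are supersolutions, and the test function $(\zeta-u_n/\delta)^+$, with $\zeta$ a cut-off, shows that the singular term has locally a uniformly small integral on $\{u_n<\delta\}$. The same inequality gives the local gradient bound. A second test function takes care of the large values and of the boundary condition. For a linear operator this already yields a solution. Besides measure theory and the basic properties of Sobolev spaces, we quote only the Minty--Browder theorem and, at the very end, the weak Harnack inequality, which gives positivity.

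The ingredients have a history. The idea of estimating the singular term on $\{u_n<\delta\}$ instead of invoking the strong maximum principle is due to Giachetti, Mart\'inez-Aparicio and Murat \cite{gmm}; see \cite{o} for a nonlinear setting. Lemma \ref{small} is a form of this idea which needs no previous bound on the gradients and is uniform in $n$. Its test function comes from the usual comparison of a supersolution $u$ with $\max\{u,\delta\zeta\}$ in potential theory \cite{hkm}. Lemma \ref{large} merges the test functions of \cite{bo} and \cite{bg}, and Lemma \ref{flux} is a local version of an argument of \cite{bg2,b6}.

\medskip

Section \ref{secex} contains the existence proof and, as a consequence, the existence and uniqueness theorem \cite[Theorem 2.14]{op} for the Laplacian. Section \ref{secnl} supplies the one extra step needed for a nonlinear operator. It also shows that one assertion of \cite[Theorem 3.2]{op} has to be amended: if the growth condition on $a$ contains an additive term in $L^{p'}(\Omega)$, there may be no solution which is locally bounded away from zero. For such operators we prove all the other assertions.

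\subsection*{Notations}
We write $T_k(s)=\max\{-k,\min\{s,k\}\}$, $G_k(s)=s-T_k(s)$ and $p'=p/(p-1)$. The letter $\omega$ stands for an open set compactly contained in $\Omega$, and $|E|$ for the Lebesgue measure of $E$. Constants $C$ never depend on $n$, $m$ or $\delta$. The quotient $f/u^\gamma$ is $0$ where $f=0$, and $+\infty$ where $u=0<f$.

\section{Assumptions and existence of a solution}\label{secex}

Let $2-\frac1N<p\le N$. We assume that $a:\Omega\times\rn\to\rn$ is a Carath\'eodory function and that, for a.e.\ $x$ and all $\xi\ne\eta$,
\begin{gather}
a(x,\xi)\cdot\xi\ge\alpha|\xi|^p,\label{a1}\\
|a(x,\xi)|\le\beta\big(b(x)+|\xi|^{p-1}\big),\label{a2}\\
\big(a(x,\xi)-a(x,\eta)\big)\cdot(\xi-\eta)>0,\label{a3}
\end{gather}
where $\alpha,\beta>0$ and $0\le b\in L^{p'}(\Omega)$. By \eqref{a1} and continuity, $a(x,0)=0$. The \emph{linear case} $a(x,\xi)=A(x)\xi$, with $A$ bounded and elliptic, is included, with $p=2$ and $b\equiv0$. We put
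$$
\theta=\max\{1,\gamma\},\qquad q_0=\frac{N(p-1)}{N-1},
$$
and note that $\max\{1,p-1\}<q_0\le p$.

\begin{defin}\label{def}
A nonnegative $u\in W^{1,1}_{loc}(\Omega)$ is a \emph{weak solution} of \eqref{pb} if $a(x,\nabla u)$ and $f/u^\gamma$ are locally integrable,
\begin{equation}\label{weak}
\into a(x,\nabla u)\cdot\nabla\varphi=\into\frac{f\varphi}{u^\gamma}+\into\varphi\,d\mu\qquad\forall\varphi\in C^1_c(\Omega),
\end{equation}
and
\begin{equation}\label{bc}
T_k(u)^{\frac{\theta-1+p}{p}}\in W^{1,p}_0(\Omega)\qquad\forall k>0.
\end{equation}
It is \emph{locally bounded away from zero} if
\begin{equation}\label{pos}
\essinf_\omega u>0\qquad\forall\omega\subset\subset\Omega.
\end{equation}
\end{defin}

\begin{remark}
In \cite{op}, property \eqref{pos} is part of the definition of a solution, and so is $u\in W^{1,1}_0(\Omega)$ when $\gamma\le1$. We obtain both in Theorem \ref{main}. For \eqref{pos}, the requirement that the data be nontrivial has to be read on each component of $\Omega$, since a harmonic function with zero boundary values vanishes.
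\end{remark}

Let $f_n=T_n(f)$, and let $\mu_n$ be the restriction to $\Omega$ of the mollification of $\mu$ at scale $1/n$. Then $0\le\mu_n\in L^\infty(\Omega)$, $\into\mu_n\le\mu(\Omega)$, and $\into\mu_n\varphi\to\into\varphi\,d\mu$ for every $\varphi\in C(\overline\Omega)$ vanishing on $\partial\Omega$.

\begin{lemma}\label{approx}
There is a nonnegative $u_n\in W^{1,p}_0(\Omega)$ such that, with $g_n=f_n(u_n+\frac1n)^{-\gamma}$,
\begin{equation}\label{pbn}
\into a(x,\nabla u_n)\cdot\nabla v=\into(g_n+\mu_n)v\qquad\forall v\in W^{1,p}_0(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
The function $s\mapsto-(s^++\frac1n)^{-\gamma}$ is bounded, continuous and nondecreasing. Hence
$$
v\mapsto-\diver a(x,\nabla v)-f_n\big(v^++\tfrac1n\big)^{-\gamma}
$$
is a bounded, continuous, monotone and coercive map from $W^{1,p}_0(\Omega)$ to its dual. Such a map is onto, by the Minty--Browder theorem \cite[Chapter 2, Th\'eor\`eme 2.1]{l}. Let $u_n$ be a preimage of $\mu_n$. Testing with $u_n^-$ gives $u_n\ge0$.
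\end{proof}

\subsection{Two estimates}
The first estimate is global.

\begin{lemma}\label{large}
For every $k>0$, the sequence $T_k(u_n)^{(\theta-1+p)/p}$ is bounded in $W^{1,p}_0(\Omega)$. For every $1\le q<q_0$, the sequence $G_1(u_n)$ is bounded in $W^{1,q}_0(\Omega)$.
\end{lemma}

\begin{proof}
Fix $0<\lambda<1/p'$ and let
$$
\phi(s)=\int_0^s\min\{t^{\theta-1},t^{(\lambda-1)p}\}\,dt .
$$
This function is Lipschitz, it is bounded because $(\lambda-1)p<-1$, and $\phi(s)\le s^\theta$. Thus $\phi(s)\le C\min\{1,s^\gamma\}$, and the choice $v=\phi(u_n)$ in \eqref{pbn} gives
$$
\alpha\into\phi'(u_n)|\nabla u_n|^p\le C\big(\|f\|_{L^1(\Omega)}+\mu(\Omega)\big).
$$
The first claim follows, since $t^{\theta-1}\le C_k\phi'(t)$ for $0<t<k$.

The same estimate bounds $z_n-1$ in $W^{1,p}_0(\Omega)$, where $z_n=\max\{u_n,1\}^\lambda$. By Sobolev's inequality, $z_n$ is bounded in $L^r(\Omega)$ whenever $\frac1r>\frac1p-\frac1N$. By H\"older's inequality, $|\nabla G_1(u_n)|=\lambda^{-1}z_n^{1/\lambda-1}|\nabla z_n|$ is then bounded in $L^q(\Omega)$ whenever
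$$
\frac1q>\frac1p+\Big(\frac1\lambda-1\Big)\Big(\frac1p-\frac1N\Big).
$$
The right-hand side tends to $1/q_0$ as $\lambda\to1/p'$.
\end{proof}

The second estimate is local. It uses nothing about $g_n$ and $\mu_n$ except their sign.

\begin{lemma}\label{small}
For every $\omega$ there is a function $\vare_\omega:(0,1]\to[0,\infty)$, with $\vare_\omega(\delta)\to0$ as $\delta\to0$, such that for all $n$
\begin{equation}\label{key}
\int_{\omega\cap\{u_n<\delta\}}\Big(g_n+\frac{\alpha}{2\delta}|\nabla u_n|^p\Big)\le\vare_\omega(\delta).
\end{equation}
\end{lemma}

\begin{proof}
Take $0\le\zeta\in C^1_c(\Omega)$ with $\zeta=2$ on $\omega$. With $v=(\zeta-u_n/\delta)^+$ in \eqref{pbn} we get
$$
\into g_nv\le\int_{\{v>0\}}\Big(|a(x,\nabla u_n)|\,|\nabla\zeta|-\frac\alpha\delta|\nabla u_n|^p\Big).
$$
Since $v>1$ on $\omega\cap\{u_n<\delta\}$, this implies \eqref{key} with
$$
\vare_\omega(\delta)=\into\rho_\delta,\qquad
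\rho_\delta(x)=\sup_{\xi\in\mathbb Q^N}\Big(|a(x,\xi)|\,|\nabla\zeta(x)|-\frac{\alpha}{2\delta}|\xi|^p\Big)\ge0 .
$$
If $b\equiv0$, Young's inequality gives $\rho_\delta\le C\delta^{p-1}|\nabla\zeta|^p$, and we are done.

In general $\rho_\delta\le\rho_1\le C(1+b)$, so it suffices to check that $\rho_\delta\to0$ a.e. Fix $x$ and $r>0$. By \eqref{a2}, the vectors with $|\xi|>r$ give negative values in the supremum when $\delta$ is small. For such $\delta$ we have $\rho_\delta(x)\le|\nabla\zeta(x)|\max_{|\xi|\le r}|a(x,\xi)|$, and this tends to $0$ with $r$.
\end{proof}

\subsection{The existence theorem}
We recall the weak Harnack inequality (\cite[Theorem 1.2]{t}; see also \cite[Chapter 3]{mz}). Let $b\equiv0$. There are $s_0,C_H>0$, depending only on $N,p,\alpha,\beta$, such that
\begin{equation}\label{harnack}
\Big(\frac1{|Q|}\int_Qv^{s_0}\Big)^{1/s_0}\le C_H\essinf_Qv
\end{equation}
for every nonnegative $v\in W^{1,p}(\Omega)$ with $-\diver a(x,\nabla v)\ge0$ and every open cube $Q$ whose concentric triple is compactly contained in $\Omega$. (The inequality is often stated for bounded $v$. This is no restriction, as $T_k(v)$ is again a supersolution.)

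\begin{theorem}\label{main}
Let $\gamma>0$, let $0\le f\in L^1(\Omega)$, and let $\mu$ be a finite nonnegative Radon measure on $\Omega$. Under \eqref{a1}--\eqref{a3}, problem \eqref{pb} has a weak solution $u$ such that, for every $1\le q<q_0$,
$$
u\in W^{1,q}_0(\Omega)\ \text{ if }\gamma\le1,\qquad u\in W^{1,q}_{loc}(\Omega)\ \text{ if }\gamma>1 .
$$
If $b\equiv0$, as in the linear case, and $\int_Uf+\mu(U)>0$ for each component $U$ of $\Omega$, then $u$ is locally bounded away from zero.
\end{theorem}

\begin{proof}
{\bf Step 1. Compactness.} By \eqref{key} with $\delta=1$, the sequence $T_1(u_n)$ is bounded in $W^{1,p}_{loc}(\Omega)$. If $\gamma\le1$, it is bounded in $W^{1,p}_0(\Omega)$ by Lemma \ref{large}. Hence, for all $1<q<q_0$, the sequence $u_n=T_1(u_n)+G_1(u_n)$ is bounded in $W^{1,q}_{loc}(\Omega)$, and in $W^{1,q}_0(\Omega)$ if $\gamma\le1$. A subsequence converges to some $u\ge0$, a.e.\ and weakly in these spaces. Lemma \ref{large} and weak compactness give \eqref{bc}.

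\smallskip
{\bf Step 2. The singular term.} We have $g_n\to f/u^\gamma$ a.e., as functions with values in $[0,\infty]$. By \eqref{key}, for every measurable $E\subset\omega$ and every $\delta\in(0,1]$,
$$
\int_Eg_n\le\delta^{-\gamma}\int_Ef+\vare_\omega(\delta).
$$
So $g_n$ is bounded and equi-integrable in $L^1(\omega)$. By Fatou's lemma and Vitali's theorem, $f/u^\gamma\in L^1(\omega)$ and $g_n\to f/u^\gamma$ in $L^1(\omega)$.

\smallskip
{\bf Step 3. The equation.} We have $a(x,\nabla u_n)\rightharpoonup a(x,\nabla u)$ in $L^1(\omega)$ for every $\omega$. In the linear case this is immediate from Step 1; otherwise it is Lemma \ref{flux} below. Letting $n\to\infty$ in \eqref{pbn}, with $v=\varphi\in C^1_c(\Omega)$, we obtain \eqref{weak}.

\smallskip
{\bf Step 4. Positivity.} Let $b\equiv0$. Inequality \eqref{harnack} holds for each $u_n$, hence for $u$ by Fatou's lemma. So on each admissible cube either $u=0$ a.e.\ or $\essinf u>0$. Overlapping cubes are of the same kind, so the same alternative holds throughout a component $U$. If $u=0$ on $U$, then $f=0$ on $U$ by Step 2, and $\mu(U)=0$ by \eqref{weak}. This is excluded, and \eqref{pos} follows by covering $\overline\omega$ with finitely many cubes.
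\end{proof}

\subsection{The model case}
Let now $a(x,\xi)=\xi$ and $\gamma<1$, and let $\partial\Omega$ be of class $C^{2,\tau}$ for some $0<\tau<1$. We write $d(x)=\operatorname{dist}(x,\partial\Omega)$, and $C^2_0(\overline\Omega)$ for the functions of $C^2(\overline\Omega)$ which vanish on $\partial\Omega$. The next result contains \cite[Theorem 2.14]{op}, where $f>0$ a.e. The uniqueness part is the classical $L^1$ argument for monotone nonlinearities, in the spirit of \cite{bs}.

\begin{theorem}\label{model}
Assume that $0\le f\in L^1(\Omega)$ is bounded near $\partial\Omega$ and vanishes identically on no component of $\Omega$. Then there is exactly one $u\in L^1(\Omega)$ such that $u>0$ a.e., $f/u^\gamma\in L^1(\Omega)$, and
\begin{equation}\label{vw}
-\into u\Delta\varphi=\into\frac{f\varphi}{u^\gamma}+\into\varphi\,d\mu\qquad\forall\varphi\in C^2_0(\overline\Omega).
\end{equation}
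\end{theorem}

\begin{proof}
We may assume that $\Omega$ is connected. Let $u_n\to u$ be as in Theorem \ref{main}. By \eqref{harnack} and Fatou's lemma, there are $\kappa>0$ and a cube on which $u_n\ge\kappa$ for all large $n$. Fix a closed ball $K$ in this cube. Let $w$ be harmonic in $\Omega\setminus K$, with $w=\kappa$ on $K$ and $w=0$ on $\partial\Omega$. The maximum principle and Hopf's lemma give $u_n\ge w\ge d/C$. Thus $g_n\le Cfd^{-\gamma}\in L^1(\Omega)$, and $g_n\to f/u^\gamma$ in $L^1(\Omega)$. As $u_n\to u$ in $L^1(\Omega)$, we get \eqref{vw} by passing to the limit in $-\into u_n\Delta\varphi=\into(g_n+\mu_n)\varphi$.

Let $\tilde u$ be another solution, and put $z=u-\tilde u$ and $h=f(u^{-\gamma}-\tilde u^{-\gamma})$, so that $hz\le0$. Choose $h_j\in C^\infty_c(\Omega)$ with $h_j\to h$ in $L^1(\Omega)$, and let $z_j\in C^2_0(\overline\Omega)$ solve $-\Delta z_j=h_j$. Given $\psi\in C^\infty_c(\Omega)$ with $|\psi|\le1$, the solution $\varphi\in C^2_0(\overline\Omega)$ of $-\Delta\varphi=\psi$ satisfies $|\varphi|\le C$ and $\into(z-z_j)\psi=\into(h-h_j)\varphi$. Hence $z_j\to z$ in $L^1(\Omega)$, and
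$$
\into|\nabla T_1(z_j)|^2=\into h_jT_1(z_j)\longrightarrow\into hT_1(z)\le0 .
$$
By Poincar\'e's inequality $T_1(z)=0$, that is, $u=\tilde u$.
\end{proof}

\section{Nonlinear operators}\label{secnl}

It remains to justify Step 3 of the proof of Theorem \ref{main} when $a$ is not linear. We use only Steps 1 and 2 of that proof.

\begin{lemma}\label{flux}
For every $\omega$, we have $a(x,\nabla u_n)\to a(x,\nabla u)$ in $L^1(\omega)$.
\end{lemma}

\begin{proof}
Write $a_n=a(x,\nabla u_n)$ and $D_{nm}=(a_n-a_m)\cdot\nabla(u_n-u_m)\ge0$. Since $q_0>p-1$, the sequence $a_n$ is bounded in $L^r_{loc}(\Omega)$ for some $r>1$. Also, $g_n+\mu_n$ is bounded in $L^1_{loc}(\Omega)$. Take $0\le\zeta\in C^1_c(\Omega)$ with $\zeta=1$ on $\omega$, and test the difference of the equations for $u_n$ and $u_m$ with $\zeta T_\delta(u_n-u_m)$. This gives
$$
\int_{\omega\cap\{|u_n-u_m|<\delta\}}D_{nm}\le\delta\into\Big(|a_n-a_m|\,|\nabla\zeta|+(g_n+\mu_n+g_m+\mu_m)\zeta\Big)\le C\delta .
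$$
Therefore $\int_\omega\min\{D_{nm},1\}\le C\delta+|\{|u_n-u_m|\ge\delta\}|$ for every $\delta>0$, and $D_{nm}\to0$ in measure on $\omega$ as $n,m\to\infty$.

For $0<\vare<R$, the measurable function
$$
\kappa(x)=\min\big\{(a(x,\xi)-a(x,\eta))\cdot(\xi-\eta):\ |\xi|,|\eta|\le R,\ |\xi-\eta|\ge\vare\big\}
$$
is positive a.e.\ by \eqref{a3}, and
$$
\{|\nabla u_n-\nabla u_m|\ge\vare\}\subset\{|\nabla u_n|>R\}\cup\{|\nabla u_m|>R\}\cup\{D_{nm}\ge\kappa\}.
$$
Within $\omega$, the first two sets on the right have measure at most $C/R$, and the measure of the third tends to $0$. So $\nabla u_n$ is a Cauchy sequence in measure on $\omega$. Being bounded in $L^q(\omega)$ for some $q>1$, it converges in $L^1(\omega)$, necessarily to $\nabla u$. Then $a_n\to a(x,\nabla u)$ in measure, and the bound in $L^r(\omega)$ concludes the proof.
\end{proof}

Theorem \ref{main} is now proved. In \cite[Theorem 3.2]{op}, property \eqref{pos} is asserted for every $b\in L^{p'}(\Omega)$. The following example shows that some restriction is necessary.

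\begin{example}\label{ex}
Let $N=3$, $p=2$, $\gamma=1$, let $\Omega$ be the unit ball, and set
$$
a(x,\xi)=\xi+\frac{2x}{|x|^2}\,T_1\Big(\frac{x\cdot\xi}{2x_1^2}\Big),\qquad u_0=\frac{x_1^2}{|x|^2}-x_1^2 .
$$
We have $(a(x,\xi)-a(x,\eta))\cdot(\xi-\eta)\ge|\xi-\eta|^2$ and $|a(x,\xi)-\xi|\le2/|x|\in L^2(\Omega)$, so \eqref{a1}--\eqref{a3} hold. Moreover $0\le u_0\in H^1_0(\Omega)$ and $x\cdot\nabla u_0=-2x_1^2$. Hence, in the sense of distributions,
$$
-\diver a(x,\nabla u_0)=-\Delta u_0+\frac2{|x|^2}=2+\frac{6x_1^2}{|x|^4}=:F\in L^1(\Omega)\cap H^{-1}(\Omega).
$$
Let $\chi$ be the characteristic function of $\{|x|<\frac12\}$, and take $f=\chi u_0$ and $\mu=(F-\chi)\,dx\ge0$.

Suppose that $u\in W^{1,1}_0(\Omega)$ satisfies \eqref{weak} and \eqref{pos}. Then $f/u$ is bounded and $a(x,\nabla u)-\nabla u$ is square integrable, so $\Delta u\in H^{-1}(\Omega)$. Since a harmonic function in $W^{1,1}_0$ of a ball vanishes, $u\in H^1_0(\Omega)$. Subtracting the equations for $u$ and $u_0$ and testing with $u-u_0$, we find
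$$
\into|\nabla(u-u_0)|^2\le\int_{\{|x|<1/2\}}\Big(\frac{u_0}{u}-1\Big)(u-u_0)\le0 .
$$
Thus $u=u_0$. This contradicts \eqref{pos}, because $u_0$ is continuous outside the origin and vanishes on $\{x_1=0\}$.
\end{example}

\begin{remark}
The proof of \eqref{pos} in \cite{op} takes as known that the approximate solutions of the problem with $\mu=0$ satisfy \eqref{pos}. Let $v_1$ be the first of them, so that $-\diver a(x,\nabla v_1)=f_1(v_1+1)^{-\gamma}$. Whenever $v_1$ does satisfy \eqref{pos}, so does our solution, whatever $b$ is. Indeed, $g_n\ge f_1(v_1+1)^{-\gamma}$ on $\{u_n<v_1\}$, so testing the difference of the two equations with $(v_1-u_n)^+$ gives $u_n\ge v_1$. Thus no case in which the argument of \cite{op} applies is lost.
\end{remark}

\end{document}
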